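# One estimate for multiresolution and wavelet expansions in Gelfand–Shilov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipović, Rakić, Teofanov and Vindas proved, by two different methods, that multiresolution expansions and wavelet series converge in Gelfand–Shilov spaces and their duals. We derive both theorems from one elementary estimate, which rests on Taylor's formula and the subadditivity of $r^{1/t}$. The proof covers every dimension and the full range of parameters. It also gives a rate of convergence in the first theorem and an endpoint case in the second.

## 1. Introduction

### Notation

For $a\ge0$, $b>1$, $\varepsilon>0$ and $f\in C^\infty(\mathbb R^d)$, put
$$
\|f\|_{a,b,\varepsilon}=\sup_{x,\alpha}\frac{\varepsilon^{|\alpha|}}{|\alpha|!^{\,a}}\,e^{\varepsilon|x|^{1/b}}\,|\partial^\alpha f(x)|.
$$
This norm increases with $\varepsilon$. The functions of finite norm form a Banach space, continuously embedded in $L^2$. The Gelfand–Shilov space $\mathcal S^a_b$ is the inductive limit of these spaces as $\varepsilon\to0$. It grows with $a$ and $b$, with continuous inclusions. We write $(\mathcal S^a_b)_0$ for the subspace of functions all of whose moments vanish.

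As in any inductive limit of a sequence of Banach spaces with compact inclusions [8], a subset of $\mathcal S^a_b$ is bounded exactly when it is bounded in one of the norms. Duals carry the strong topology, that of uniform convergence on bounded sets.

We write $(f,g)=\int f\bar g$, and $\langle T,f\rangle$ for the bilinear dual pairing. For $\lambda=(m,j)\in\mathbb Z\times\mathbb Z^d$, let
$$
g_\lambda(x)=g_{m,j}(x)=2^{md/2}g(2^mx-j),\qquad x_\lambda=2^{-m}j.
$$
Throughout,
$$
\rho_1\ge0,\qquad \rho_2>1,\qquad \sigma=\rho_1+\rho_2-1.
$$

A multiresolution analysis (MRA) with scaling function $\phi$ is an increasing sequence of closed subspaces $V_m\subset L^2(\mathbb R^d)$, with dense union and trivial intersection, such that $(\phi_{m,j})_{j\in\mathbb Z^d}$ is an orthonormal basis of $V_m$. It is *$(\rho_1,\rho_2)$-regular* if $\phi\in\mathcal S^{\rho_1}_{\rho_2}$. The orthogonal projection $q_m$ onto $V_m$ has kernel
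$$
K_m(x,y)=\sum_j\phi_{m,j}(x)\overline{\phi_{m,j}(y)}.
$$
For an ultradistribution $T$ one sets $q_mT(x)=\langle T,K_m(x,\cdot)\rangle$.

### The theorems

**Theorem A.** *Consider a $(\rho_1,\rho_2)$-regular MRA on $\mathbb R^d$. Let $s\ge\sigma$ and $t\ge\rho_2$.*

(i) *If $f\in\mathcal S^{s-\sigma}_t$, then $q_Mf\to f$ in $\mathcal S^s_t$ as $M\to\infty$. More precisely, for every bounded set $B\subset\mathcal S^{s-\sigma}_t$ there are $C,c,\varepsilon>0$ such that*
$$
\|f-q_Mf\|_{s,t,\varepsilon}\le C\exp\bigl(-c\,2^{M/(s-\rho_1)}\bigr)\qquad(f\in B,\ M\ge0).
$$

(ii) *If $T\in(\mathcal S^s_t)'$, then $q_MT\to T$ in $(\mathcal S^{s-\sigma}_t)'$.*

For the second theorem, let $\psi^1\in(\mathcal S^{\rho_1}_{\rho_2})_0(\mathbb R)$ be an orthonormal wavelet arising from an MRA with scaling function $\psi^0\in\mathcal S^{\rho_1}_{\rho_2}(\mathbb R)$. Put
$$
\psi^\nu(x)=\psi^{\nu_1}(x_1)\cdots\psi^{\nu_d}(x_d),\qquad \nu\in\{0,1\}^d\setminus\{0\}.
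$$
The functions $\psi^\nu_\lambda$ form the usual tensor product orthonormal basis of $L^2(\mathbb R^d)$ [9, Ch. 3].

**Theorem B.** *Let $s\ge\sigma$ and $t>\sigma+1$. Let $f\in(\mathcal S^{s-\sigma}_{t-\sigma})_0$ and $T\in((\mathcal S^s_t)_0)'$. Then the following series converge unconditionally:*

(i) $f=\sum_{\nu,\lambda}(f,\psi^\nu_\lambda)\,\psi^\nu_\lambda$ *in* $(\mathcal S^s_t)_0$;

(ii) $T=\sum_{\nu,\lambda}\langle T,\overline{\psi^\nu_\lambda}\rangle\,\psi^\nu_\lambda$ *in* $((\mathcal S^{s-\sigma}_{t-\sigma})_0)'$;

(iii) $\langle T,f\rangle=\sum_{\nu,\lambda}\langle T,\overline{\psi^\nu_\lambda}\rangle\,\langle\psi^\nu_\lambda,f\rangle$.

### Previous work

These are the two main results of Pilipović, Rakić, Teofanov and Vindas [1, Theorems 2 and 3]. There Theorem A is stated without the rate, and Theorem B is stated for $s>\sigma$. For the Schwartz space analogues see Kostadinova and Vindas [7] and Saneva and Vindas [10]. The proofs in [1] are the only earlier proofs known to me.

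- The proof of Theorem A refines Meyer's method [9, §2.6]. It uses Meyer's theorem that $q_0$ reproduces polynomials to compare the derivatives of $K_0$ with those of a convolution kernel. Its key step [1, Lemma 3] writes a function with vanishing moments as $\sum_{|\beta|=r}\partial^\beta g_\beta$, with bounds explicit in $r$. That step takes an induction on the dimension and an auxiliary Gevrey function. The resulting boundedness is turned into convergence by a pointwise convergence theorem and the Montel property.
- The proof of Theorem B takes the decay of the coefficients from a separate paper [2, Theorem 1]. That theorem gives the continuity of the continuous wavelet transform into a four-parameter family of spaces on the upper half-space.

### What is new

We use none of these tools, and we replace the two arguments by one. The Proposition in Section 2 bounds a single term $(f,\psi_\lambda)\psi_\lambda$, for any $\psi\in(\mathcal S^{\rho_1}_{\rho_2})_0$, with no orthogonality assumption. Summing over all scales gives Theorem B. Summing over the scales $m\ge M$ gives Theorem A. The rate and the endpoint $s=\sigma$ need no extra work.

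The individual devices are classical. Estimating coefficients by Taylor's formula and vanishing moments is standard in Littlewood–Paley theory; see for example [6]. The weight $w_\lambda$ below, and a bound like that of Step 4, appear in [1, 2]. The generators $\theta^\nu$ in Section 4 follow de Boor, DeVore and Ron [4]. Lemma 3 adapts a well-known argument; see Battle [3] and Daubechies [5, Theorem 5.5.1]. We prove everything that we need of these.

## 2. The estimate

Positive constants $C,c$ may change from line to line. We use two elementary inequalities:
$$
|x+y|^{1/b}\le|x|^{1/b}+|y|^{1/b}\qquad(b\ge1),\tag{1}
$$
$$
r^{pn}\le(p/\delta)^{pn}\,n!^{\,p}\,e^{\delta r}\qquad(r\ge0,\ \ p,\delta>0,\ \ n=0,1,\dots).\tag{2}
$$
The second is the $p$-th power of $(\delta r/p)^n\le n!\,e^{\delta r/p}$.

**Lemma 1.** *Let $a\ge0$, $b>1$ and $A,\delta>0$. Suppose that*
$$
|\partial^\alpha F|\le A^{|\alpha|+1}|\alpha|!^{\,a}\ \text{ for all }\alpha,\qquad |g(u)|\le Ae^{-2\delta|u|^{1/b}},
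$$
*and that all moments of $g$ vanish. Then*
$$
\Bigl|\int F(z+hu)\,g(u)\,du\Bigr|\le C\exp\bigl(-c\,h^{-1/(a+b-1)}\bigr)\qquad(z\in\mathbb R^d,\ h>0),
$$
*where $C,c>0$ depend only on $a,b,A,\delta,d$.*

*Proof.* Put $p=a+b-1>0$. The integral is unchanged if we subtract from $F$ its Taylor polynomial at $z$ of degree $n-1$ (zero if $n=0$). So its modulus is at most
$$
\frac{(dh)^n}{n!}\,A^{n+1}n!^{\,a}\int|u|^n|g(u)|\,du .
$$
By (2), $|u|^n\le(b/\delta)^{bn}n!^{\,b}e^{\delta|u|^{1/b}}$. Hence, for some $L=L(a,b,A,\delta,d)$, the modulus is at most
$$
L^{n+1}h^n\,n!^{\,p}\le L\,(Lhn^p)^n .
$$
Take $n=\lfloor(eLh)^{-1/p}\rfloor$. The right side is then at most $Le^{-n}\le eL\exp(-(eLh)^{-1/p})$. ∎

Now fix $s\ge\sigma$, so that $s-\rho_1>0$. We treat two cases together, one for each theorem.

- **Case A:** $t\ge\rho_2$, the set $B$ is bounded in $\mathcal S^{s-\sigma}_t$, and $m$ ranges over the integers $m\ge0$.
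- **Case B:** $t>\sigma+1$ (so $t>\rho_2$), the set $B$ is bounded in $(\mathcal S^{s-\sigma}_{t-\sigma})_0$, and $m$ ranges over $\mathbb Z$.

In both cases $B$ is bounded in $\mathcal S^{s-\sigma}_t$. For $\lambda=(m,j)$ put
$$
\kappa_m=\begin{cases}2^{m/(s-\rho_1)},&m\ge0,\\ 2^{-m/(t-\rho_2)},&m<0,\end{cases}
\qquad\quad w_\lambda=\kappa_m+|x_\lambda|^{1/t}.
$$
Since $\kappa_m\ge1$, for every $m$ in the range we have
$$
2^m\le\kappa_m^{\,s-\rho_1},\qquad 2^{-m}\le\kappa_m^{\,t-\rho_2}.\tag{3}
$$
For fixed $m$, each cube $k+[0,1)^d$ with $k\in\mathbb Z^d$ contains at most $2^{|m|d}$ of the points $x_\lambda$. Also, $\kappa_m$ grows exponentially in $|m|$. Hence
$$
\sum_\lambda e^{-cw_\lambda}\le C\sum_m2^{|m|d}e^{-c\kappa_m}<\infty\qquad\text{for every }c>0.\tag{4}
$$

**Proposition.** *Let $\psi\in(\mathcal S^{\rho_1}_{\rho_2})_0(\mathbb R^d)$. In either case there are $C,c,\varepsilon>0$ such that, for all $f\in B$ and all $\lambda$ in the range,*
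$$
\|(f,\psi_\lambda)\,\psi_\lambda\|_{s,t,\varepsilon}\le Ce^{-cw_\lambda}.
$$

*Proof.* All constants below are independent of $f\in B$ and of $\lambda$.

*Step 1: decay in the scale.* For $m\ge0$, apply Lemma 1 with $(a,b)=(s-\sigma,\rho_2)$ to
$$
(f,\psi_\lambda)=2^{-md/2}\int f(x_\lambda+2^{-m}u)\,\bar\psi(u)\,du .
$$
For $m<0$ we are in Case B, so $f$ and $\psi$ can exchange roles. Apply Lemma 1 with $(a,b)=(\rho_1,t-\sigma)$ to
$$
(f,\psi_\lambda)=2^{md/2}\int\bar\psi(-j+2^mu)\,f(u)\,du .
$$
The number $a+b-1$ equals $s-\rho_1$ in the first instance and $t-\rho_2$ in the second. So, for some $c_0>0$,
$$
|(f,\psi_\lambda)|\le Ce^{-c_0\kappa_m}.\tag{5}
$$

*Step 2: a pointwise bound for $\psi_\lambda$.* Let $n=|\alpha|$ and $u=2^m(x-x_\lambda)$. For all small $\delta>0$,
$$
|\partial^\alpha\psi_\lambda(x)|\le C^{n+1}\,2^{md/2}\,2^{mn}\,n!^{\,\rho_1}\,e^{-\delta|u|^{1/\rho_2}}.
$$
By (3) and (2),
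$$
2^{md/2}\le C_\delta\,e^{\delta\kappa_m},\qquad 2^{mn}\le C_\delta^{\,n}\,n!^{\,s-\rho_1}e^{\delta\kappa_m}.
$$
By (3) again,
$$
|x-x_\lambda|\le\kappa_m^{\,t-\rho_2}\,|u|\le\bigl(\kappa_m+|u|^{1/\rho_2}\bigr)^t,
$$
so $|u|^{1/\rho_2}\ge|x-x_\lambda|^{1/t}-\kappa_m$. Altogether, for all small $\delta>0$,
$$
|\partial^\alpha\psi_\lambda(x)|\le C_\delta^{\,n+1}\,n!^{\,s}\exp\bigl(3\delta\kappa_m-\delta|x-x_\lambda|^{1/t}\bigr).\tag{6}
$$

*Step 3: decay in the position.* By (6) with $\alpha=0$, and by (1),
$$
|(f,\psi_\lambda)|\le C_\delta\exp\bigl(3\delta\kappa_m-\delta|x_\lambda|^{1/t}\bigr)\int|f(x)|\,e^{\delta|x|^{1/t}}dx .
$$
Take $\delta\le c_0/4$ so small that the integral is bounded on $B$. Multiplying by (5) gives $|(f,\psi_\lambda)|^2\le Ce^{-\delta w_\lambda}$. Thus, for some $c_1>0$,
$$
|(f,\psi_\lambda)|\le Ce^{-c_1w_\lambda}.\tag{7}
$$

*Step 4: the norm of $\psi_\lambda$.* Use (6) again, now with $\delta\le c_1/4$, and put $\varepsilon=\min(\delta,1/C_\delta)$. By (1),
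$$
\|\psi_\lambda\|_{s,t,\varepsilon}\le C_\delta\exp\bigl(3\delta\kappa_m+\delta|x_\lambda|^{1/t}\bigr)\le C_\delta\,e^{3c_1w_\lambda/4}.
$$
Multiplying by (7) proves the Proposition with $c=c_1/4$. ∎

## 3. Proof of Theorem B

Each $\psi^\nu$ lies in $\mathcal S^{\rho_1}_{\rho_2}(\mathbb R^d)$ by (1). All its moments vanish, because it has a factor $\psi^1$.

By Case B of the Proposition and (4), the series in (i) converges absolutely in some norm $\|\cdot\|_{s,t,\varepsilon}$. It converges to $f$ in $L^2$, so its sum is $f$. This proves (i).

Apply (i) to $\bar f$ and conjugate. This gives $f=\sum\langle\psi^\nu_\lambda,f\rangle\overline{\psi^\nu_\lambda}$ in $(\mathcal S^s_t)_0$. Applying $T$ proves (iii).

Finally, $T$ is bounded with respect to each norm $\|\cdot\|_{s,t,\varepsilon}$. So, by the Proposition, the terms of (iii) are $O(e^{-cw_\lambda})$ uniformly for $f$ in any bounded set. By (4), the series (iii) converges uniformly on bounded sets, which is assertion (ii). ∎

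## 4. Proof of Theorem A

We write $f-q_Mf$ as a series to which the Proposition applies. This takes two short lemmas. The first concerns a single scale.

**Lemma 2.** *Fix $m$, $a\ge\rho_1$, $b\ge\rho_2$ and $f\in\mathcal S^a_b$. For all small $\varepsilon>0$,*
$$
\sum_j\|\phi_{m,j}\|_{a,b,\varepsilon}\int|f\phi_{m,j}|<\infty,\qquad
\sum_j\|\phi_{m,j}\|_{a,b,\varepsilon}\,|\phi_{m,j}(x)|<\infty\quad(x\in\mathbb R^d).
$$
*In particular, $q_mf=\sum_j(f,\phi_{m,j})\phi_{m,j}$ converges in $\mathcal S^a_b$.*

*Proof.* The function $\phi_{m,j}$ is the translate of $\phi_{m,0}\in\mathcal S^a_b$ by $2^{-m}j$. So (1) gives, for small $\delta>\varepsilon>0$,
$$
\|\phi_{m,j}\|_{a,b,\varepsilon}\le Ce^{\varepsilon|2^{-m}j|^{1/b}},\qquad
|\phi_{m,j}(x)|\le Ce^{\delta|x|^{1/b}-\delta|2^{-m}j|^{1/b}}.
$$
Hence the second sum is at most $Ce^{\delta|x|^{1/b}}$. Integrating it against $|f|$ gives the first sum, which is therefore finite if $\delta$ is small. ∎

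**Lemma 3.** *If a Schwartz function $\theta$ is orthogonal to $V_0$, then all its moments vanish.*

*Proof.* The map $g\mapsto g_{m,j}$ is unitary and takes $V_0$ onto $V_m$. So for $m\ge0$ the function $\theta_{m,j}$ is orthogonal to $V_m$, which contains $\phi$.

Fix a point $z$ with dyadic rational coordinates, and consider the smooth function
$$
G(h)=\int\phi(z+hu)\,\bar\theta(u)\,du,\qquad h\in\mathbb R.
$$
For all large $m$ we have $2^mz\in\mathbb Z^d$, and $G(2^{-m})=2^{md/2}(\phi,\theta_{m,2^mz})=0$. The zeros of $G$ accumulate at $0$, so all its Taylor coefficients at $0$ vanish:
$$
0=G^{(n)}(0)=P_n(\partial)\phi(z),\qquad\text{where }P_n(\xi)=\int(u\cdot\xi)^n\,\bar\theta(u)\,du .
$$
Such points $z$ are dense, so $P_n(\partial)\phi\equiv0$, and hence $P_n\hat\phi\equiv0$. Since $\hat\phi\ne0$ on some open set, the polynomial $P_n$ is zero. Its coefficients are positive multiples of the moments of $\bar\theta$ of order $n$. ∎

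**Proof of (i).** Define
$$
\theta^\nu=\phi_{1,\nu}-q_0\phi_{1,\nu},\qquad\nu\in\{0,1\}^d .
$$
By Lemmas 2 and 3, $\theta^\nu\in(\mathcal S^{\rho_1}_{\rho_2})_0$.

The operator $D_m=q_{m+1}-q_m$ is the orthogonal projection onto $V_{m+1}\ominus V_m$. The unitary map $g\mapsto g_{m,j}$ takes $V_0$ onto $V_m$ and $\phi_{1,\nu}$ to $\phi_{m+1,2j+\nu}$. Therefore
$$
\theta^\nu_{m,j}=(I-q_m)\phi_{m+1,2j+\nu}=D_m\phi_{m+1,2j+\nu}.
$$
Every $k\in\mathbb Z^d$ is uniquely of the form $2j+\nu$. Expand $D_mf$ in the orthonormal basis $(\phi_{m+1,k})_k$ of $V_{m+1}$, and apply $D_m$ once more:
$$
D_mf=\sum_k(f,D_m\phi_{m+1,k})\,D_m\phi_{m+1,k}=\sum_{\nu,j}(f,\theta^\nu_{m,j})\,\theta^\nu_{m,j}.
$$
Since $q_mf\to f$ in $L^2$, summing over $m\ge M$ gives
$$
f-q_Mf=\sum_{m\ge M}\sum_{\nu,j}(f,\theta^\nu_{m,j})\,\theta^\nu_{m,j}\qquad\text{in }L^2 .
$$
Let $M\ge0$. By Case A of the Proposition and (4), this series also converges absolutely in some norm $\|\cdot\|_{s,t,\varepsilon}$, necessarily to the same sum. As $w_{m,j}\ge\kappa_M$ for $m\ge M$, we get, uniformly for $f\in B$,
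$$
\|f-q_Mf\|_{s,t,\varepsilon}\le C\sum_{m\ge M}\sum_je^{-cw_{m,j}}\le Ce^{-c\kappa_M/2}\sum_\lambda e^{-cw_\lambda/2}.
$$
The last sum is finite by (4), and $\kappa_M=2^{M/(s-\rho_1)}$. This proves (i).

**Proof of (ii).** Let $f\in\mathcal S^{s-\sigma}_t\subset\mathcal S^s_t$. By Lemma 2 with $(a,b)=(s,t)$, we may apply $T$ to the series for $K_M(x,\cdot)$ term by term, and then integrate against $f$ term by term. This gives
$$
\langle q_MT,f\rangle=\sum_j\langle T,\overline{\phi_{M,j}}\rangle\int f\phi_{M,j}=\bigl\langle T,\overline{q_M\bar f}\,\bigr\rangle .
$$
Hence, for every $\varepsilon>0$,
$$
|\langle q_MT-T,f\rangle|\le C_{T,\varepsilon}\,\|q_M\bar f-\bar f\|_{s,t,\varepsilon}.
$$
By (i), the functional $q_MT-T$ is bounded on each bounded subset of $\mathcal S^{s-\sigma}_t$, so it is continuous. Also by (i), it tends to $0$ uniformly on each such set. ∎

**Remark.** The proof shows why both theorems lose the same amount $\sigma$ of smoothness. Taking $n$ derivatives of $\psi_\lambda$ costs $2^{mn}\,n!^{\,\rho_1}$. Recovering the factor $2^{mn}$ by Taylor's formula uses $n$ derivatives of $f$. It costs an $n$-th absolute moment of $\psi$, of size $n!^{\,\rho_2}$, and it gains $1/n!$. Up to geometric factors, the total cost is $n!^{\,\rho_1+\rho_2-1}=n!^{\,\sigma}$.
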